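\documentclass[prl,twocolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eb}{\varepsilon_B}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Continuity of the universal equation of state and pseudogap in the two-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spin-balanced two-dimensional Fermi gas with zero-range attraction has no first-order transition at any nonzero temperature. The exact pressure is continuously differentiable throughout the BCS-Bose crossover: in the normal state, in the superfluid, and on the boundary between them. The density is H\"older continuous, and the entropy and the contact obey a logarithmic modulus of continuity. The spectral function and the density of states, viewed at any finite resolution, are also continuous, so the pseudogap cannot open abruptly. The proof needs no small parameter. It combines a Lee-Yang theorem for a smeared pair field with a power-law bound on the pair response, both uniform in the ultraviolet cutoff.
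\end{abstract}

\maketitle

An attractive Fermi gas changes character twice on cooling: the fermions pair near a temperature $T^*$, and the pairs become superfluid at $T_c$. Approximate theories do not tell us reliably whether either change can be abrupt. The self-consistent T-matrix theory gives a weakly first-order superfluid transition in three dimensions \cite{haussmann}. Dynamical mean-field theory finds a first-order pairing transition within the normal state of lattice fermions \cite{dmft}. Nor does symmetry decide the question. In two dimensions (2D) one expects a continuous Berezinskii-Kosterlitz-Thouless (BKT) transition, yet some planar spin models with the same symmetry have a provably first-order one \cite{vanenter}.

For the 2D Fermi gas, Bauer, Parish and Enss \cite{bpe} computed the density and pressure equation of state, the contact and the density of states across the crossover. Their calculation rests on the T-matrix truncation and is confined to the normal state. The equation of state has since been measured \cite{experiments}, and quantum Monte Carlo has reached the superfluid phase and the continuum limit \cite{qmc}. Such data involve finitely many particles and have error bars, so they cannot exclude a weak discontinuity.

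Exact results are scarce. The superfluid stiffness bounds $T_c$ by one eighth of the Fermi temperature \cite{hvr}. Stability and the thermodynamic limit of the zero-range gas have recently been treated in Ref.~\cite{stability}. Closest to our work is the Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi \cite{rmzt}, which excludes phase transitions of the attractive Hubbard model in a \emph{nonzero} on-site pair field. It leaves the physical case of zero field open. Moreover, an on-site field of fixed strength does not survive the zero-range limit, where even the ideal-gas response to it diverges.

In this work, we establish the regularity of the exact equation of state and spectral function at zero field, for every coupling and on both sides of $T_c$. To our knowledge this has not been shown before. The result is structural: it gives no new numerical values for the equation of state, $T_c$ or $T^*$. The strategy of deducing uniqueness of the phase from the absence of an order parameter goes back to work on classical spins \cite{uniqueness}, where it relies on correlation inequalities. Here their role is played by estimates from complex analysis.

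We set $\hbar=m=k_B=1$ and $\beta=1/T$, and regularise the gas on a periodic square lattice of spacing $\ell$ and side $L$. Write $\int_x=\ell^2\sum_x$ and $\int_k=L^{-2}\sum_k$. With $a$ and $b$ the fields of the two spin states,
\begin{equation*}
H=\sum_k\varepsilon_k(a_k^\dag a_k+b_k^\dag b_k)-U\int_x\Phi^\dag\Phi,\quad \Phi=b(x)a(x).
\end{equation*}
The dispersion $\varepsilon_k=(2-\cos k_1\ell-\cos k_2\ell)/\ell^2$ lies between $2k^2/\pi^2$ and $k^2/2$. The binding energy $\eb=1/a_\text{2D}^2$ fixes the coupling through
\begin{equation*}
\frac1U=\lim_{L\to\infty}\int_k\frac1{E_k},\qquad E_k=2\varepsilon_k+\eb .
\end{equation*}
The pressure is $p=TL^{-2}\ln\Tr e^{-\beta(H-\mu N)}$. The momentum distribution is $n_k=\av{a_k^\dag a_k}$, the density is $n=2\int_kn_k$, and the contact is $C=U^2\av{\Phi^\dag\Phi}$ \cite{tan}. We denote the spectral function by $A(k,\omega)$ and the density of states by $\rho(\omega)=\int_kA(k,\omega)$.

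Let $P_\ell=\lim_{L\to\infty}p$. We do not assume that $P_\ell$ converges as $\ell\to0$. A \emph{zero-range pressure} $P$ is any subsequential limit of
\begin{equation}
\frac1{y_0}\int_{y_0}^{2y_0}dy\,P_{\ell=e^{-y}},\qquad y_0\to\infty, \label{eq:limit}
\end{equation}
and other observables are taken to the limit in the same way. Such limits exist. They equal $\lim_{\ell\to0}P_\ell$ whenever the latter exists, as is usually taken for granted.

\textit{Theorem.}---%
Every zero-range pressure is continuously differentiable in $\xi=(T,\mu,\eb)$ for all $T>0$, $\mu\in\mathbb R$ and $\eb>0$. Its derivatives are
\begin{equation*}
n=\partial_\mu P,\qquad C=4\pi\eb\,\partial_{\eb}P,\qquad s=\partial_TP,
\end{equation*}
where $s$ is the entropy density. For every compact set $\mathcal K$ of parameters there are $c,\gamma>0$ such that, at two points of $\mathcal K$ a distance $\delta\le1/2$ apart,
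\begin{align}
|n-n'|&\le c\,\delta^\gamma, \label{eq:thmn}\\
|C-C'|+|s-s'|&\le c\,[\ln(1/\delta)]^{-1/2}. \label{eq:thmC}
\end{align}
For every continuous $\varphi$ of compact support, $\int d\omega\,\varphi(\omega)\rho(\omega)$ and $\int_k\int d\omega\,\varphi(k,\omega)A(k,\omega)$ are continuous in $\xi$.

\medskip
The proof uses three estimates, which are derived in the Supplemental Material. From now on $c$ denotes constants that depend only on $\mathcal K$, and $\Lambda\ge2$ is an auxiliary momentum. All estimates hold for $\ell$ small enough at given $\mathcal K$ and $\Lambda$, up to terms that vanish as $L\to\infty$.

The first estimate controls large momenta. The quantities $p$, $n$, $C$ and the energy density $\mathcal E$ are bounded by $c$, and $p$ is Lipschitz in $\xi$ with constant $c$. The bounds on $p$ and $n$ and the Lipschitz property persist if a fixed term of norm at most $cL^2$ is added to $H$. Furthermore,
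\begin{equation}
\int_kE_k\Bigl(\sqrt{n_k}-\frac{\sqrt C}{E_k}\Bigr)^2\le\mathcal E+\frac{\eb n}2\le c. \label{eq:tan}
\end{equation}
This quantitative form of Tan's tail $n_k\simeq C/k^4$ implies
\begin{equation}
\int_{|k|>\Lambda}n_k\le c\Lambda^{-2}. \label{eq:tail}
\end{equation}

The second estimate compares the response to a probe with the response to a pair field. Let $d$ be the largest odd multiple of $\ell$ not exceeding $1/\Lambda$, so that $d\ge1/(3\Lambda)$. Let $a_d(x)$ and $b_d(x)$ be the averages of the fields over a square of side $d$ centred at $x$, and put $\Phi_d=b_da_d$. The averaging multiplies mode $k$ by a real factor $u_k$, with $u_k^2\le1$ everywhere and $u_k^2\ge1/2$ for $|k|\le\Lambda$. We add to $H$ the pair field $-\eta\int_x(\Phi_d+\Phi_d^\dag)$ and one of two probes of strength $\lambda\ge0$:
\begin{align*}
\text{(i)}\quad&-\lambda\sum_kv_k(a_k^\dag a_k+b_k^\dag b_k),\\
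\text{(ii)}\quad&\sum_{|k|\le\Lambda,\,\psi=a,b}\bigl[\nu\chi_{k\psi}^\dag\chi_{k\psi}+\sqrt\lambda\,w_k(\chi_{k\psi}^\dag\psi_k+\text{h.c.})\bigr].
\end{align*}
The functions $v$ and $w$ are real, even and supported in $|k|\le\Lambda$. They satisfy $|v_k|\le1/2$ and $w_k^2\le T/2$ on $\mathcal K$, and $w$ is smooth. Probe (ii) is a band of free fermions $\chi$ at energy $\nu$, whose uncoupled pressure we subtract. For either probe the pressure $p(\eta,\lambda)$ obeys
\begin{equation}
|\partial_\lambda^2p|,\ |\partial_\lambda\partial_\eta p|\le\frac2\eta\,\partial_\eta p\qquad(\eta>0). \label{eq:LY}
\end{equation}

The third estimate is a power-law form of the Hohenberg-Mermin-Wagner theorem \cite{hmw}. For $F(\eta)=\partial_\eta p(\eta,0)$ there is an $\alpha\in(0,1/4)$, depending only on $\mathcal K$, such that
\begin{equation}
F(\eta)+\int_0^\eta\frac{d\eta'}{\eta'}F(\eta')\le c\Lambda^3\eta^\alpha\qquad(0<\eta\le1). \label{eq:MW}
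\end{equation}

We now combine these to study the linear response at zero pair field, $O=\partial_\lambda p(0,0)$. Fix $0<\lambda\le1$ and choose $\eta=\lambda$. Integrating the mixed derivative in \eqref{eq:LY} gives $\partial_\eta p(\eta,\lambda')\le e^2F(\eta)$ for $0\le\lambda'\le\lambda$. Since $p$ is even and convex in $\eta$,
\begin{equation*}
0\le p(\eta,\lambda')-p(0,\lambda')\le e^2\eta F(\eta).
\end{equation*}
Equation~\eqref{eq:LY} also gives
\begin{gather*}
|p(\eta,\lambda)-p(\eta,0)-\lambda\partial_\lambda p(\eta,0)|\le e^2\eta F(\eta),\\
|\partial_\lambda p(\eta,0)-O|\le2\int_0^\eta\frac{d\eta'}{\eta'}F(\eta').
\end{gather*}
Adding these errors and using \eqref{eq:MW}, we obtain
\begin{equation}
\Bigl|O-\frac{p(0,\lambda)-p(0,0)}\lambda\Bigr|\le c\Lambda^3\lambda^\alpha. \label{eq:quotient}
\end{equation}
The two pressures in \eqref{eq:quotient} are Lipschitz in $\xi$ provided that $\lambda\Lambda^2\le1$. Comparing two points at distance $\delta$ and taking $\lambda=\sqrt\delta$ yields
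\begin{equation}
|O-O'|\le c\Lambda^3\delta^{\alpha/2}\qquad(\Lambda\le\delta^{-1/4}). \label{eq:master}
\end{equation}
For probe (ii) the constant may also depend on $\nu$, $w$ and $\Lambda$. All parts of the theorem follow from \eqref{eq:tan} and \eqref{eq:master}.

\textit{Density of states.}---%
For probe (ii), second-order perturbation theory in $\sqrt\lambda$ gives $O=2\int_kw_k^2\int d\omega\,A(k,\omega)K_\nu(\omega)$. With $f$ the Fermi function, the kernel is
\begin{align*}
K_\nu(\omega)&=\frac{f(\omega)-f(\nu)}{\nu-\omega}\\
&=f(\nu)[1-f(\omega)]\int_0^\beta d\tau\,e^{(\nu-\omega)\tau}.
\end{align*}
Linear combinations of the $K_\nu$ are uniformly dense among continuous functions that vanish at infinity. To see this, suppose that a finite signed measure $\sigma$ annihilates them all. Then $\int d\sigma(\omega)[1-f(\omega)]e^{-\omega\tau}=0$ for $0<\tau<\beta$, so $\sigma=0$ by uniqueness of the Laplace transform.

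The kernels depend continuously on $T$ in the uniform norm, and $A(k,\cdot)$ is a positive measure of mass at most one. Combinations of the $w_k^2$ approximate any even continuous function of compact support, and $A$ is even in $k$. Equation~\eqref{eq:master} therefore proves the statement about $A$.

For the density of states we must also sum over large momenta. Since $n_k=\int d\omega\,fA$, the weight of $A(k,\cdot)$ in $|\omega|\le W$ is at most $n_k/f(W)$. By \eqref{eq:tail}, momenta above $\Lambda$ contribute $\mathcal O(\Lambda^{-2})$ to $\int d\omega\,\varphi\rho$, uniformly on $\mathcal K$. Hence this integral is continuous too.

\textit{Density equation of state.}---%
For probe (i), $O=2\int_kv_kn_k$. Take $v_k=1/2$ on $|k|\le\Lambda$ and use \eqref{eq:tail} for the remaining momenta:
\begin{equation*}
|n-n'|\le c\Lambda^3\delta^{\alpha/2}+c\Lambda^{-2}.
\end{equation*}
The choice $\Lambda=\delta^{-\alpha/10}$ gives \eqref{eq:thmn} with $\gamma=\alpha/5$. If $\delta$ is so large that this choice violates $\Lambda\ge2$, it suffices to enlarge $c$. Thus the curves $n(\beta\mu,\beta\eb)$, which in Ref.~\cite{bpe} terminate at the expected onset of superfluidity, have exact counterparts that continue to all $\beta\mu$ without a jump.

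\textit{Contact density.}---%
The contact is a two-body quantity, but \eqref{eq:tan} ties it to the momentum distribution. Define
\begin{equation*}
I_\Lambda=\int_{|k|\le\Lambda}E_kn_k,\qquad B_\Lambda=\int_{|k|\le\Lambda}\frac1{E_k}\ge\frac{\ln\Lambda}c .
\end{equation*}
The triangle inequality applied to \eqref{eq:tan} gives
\begin{equation*}
\bigl|\sqrt{I_\Lambda}-\sqrt{CB_\Lambda}\bigr|\le c .
\end{equation*}
Now apply \eqref{eq:master} with $v_k\propto E_k/\Lambda^2$, evaluated at one of the two points. This gives $|I_\Lambda-I_\Lambda'|\le c\Lambda^5\delta^{\alpha/2}+c\delta$, which is bounded for $\Lambda=\delta^{-\alpha/10}$. Since also $|B_\Lambda-B'_\Lambda|\le c\delta$, we find
\begin{equation*}
\bigl|\sqrt C-\sqrt{C'}\bigr|\le cB_\Lambda^{-1/2}\le c\,[\ln(1/\delta)]^{-1/2}.
\end{equation*}
As $C$ is bounded, this is the contact part of \eqref{eq:thmC}.

\textit{Pressure.}---%
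On the lattice, $\partial_\mu p=n$ and $\partial_{\eb}p=C\int_kE_k^{-2}$. The last integral tends to $1/(4\pi\eb)$, uniformly on $\mathcal K$. The bounds just proved are uniform in the cutoff, so $P$ has continuous derivatives in $\mu$ and $\eb$. The limit \eqref{eq:limit} also obeys the scaling law
\begin{equation}
P(T,\mu,\eb)=T^2P(1,\beta\mu,\beta\eb). \label{eq:scaling}
\end{equation}
Both points are detailed in the Supplemental Material. It follows that $P$ is continuously differentiable in $T$ as well, with
\begin{equation*}
Ts=2P-\mu n-\frac C{4\pi}.
\end{equation*}
The entropy inherits the modulus \eqref{eq:thmC}, which completes the proof of the theorem.

\textit{Phase diagram.}---%
Wherever the superfluid transition lies, it has no latent heat, no coexistence region and no jump of the contact. In the local density approximation, a trapped cloud therefore has no step at the edge of its superfluid core. A first-order pairing transition within the normal state is excluded as well.

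The same holds for the spectra. Any pseudogap criterion that is a strict inequality for a resolution-broadened density of states defines an open region of the phase diagram. If such a criterion is met at $T_c$, it is met in an interval above $T_c$. None of this conflicts with the jump of the superfluid density, which is a second derivative of the pressure with respect to a twist.

Spin balance is essential to the argument. A Zeeman field destroys the positivity behind \eqref{eq:LY} for small $\eta$, and imbalanced gases are indeed expected to phase separate \cite{imbalance}.

In conclusion, the exact equation of state, contact and broadened spectral function of the 2D Fermi gas are continuous throughout the finite-temperature phase diagram. A discontinuity found in an approximate theory of this gas is an artefact of the approximation. We have not shown that the compressibility is finite everywhere, and our exponent $\gamma$ is too small to be of numerical use. BKT theory predicts that the pressure is infinitely differentiable, and proving this remains open.

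\clearpage
\appendix
\section{Supplemental Material}

\subsection{Ultraviolet bounds}

For any positive function $h_k$,
\begin{equation}
\int_x\Phi^\dag\Phi\le\Bigl(\int_k\frac1{2h_k}\Bigr)\sum_kh_k(a_k^\dag a_k+b_k^\dag b_k). \label{eq:op}
\end{equation}
This inequality implies stability, for which see Ref.~\cite{stability}, and we claim no priority for it. Its proof uses a heat-kernel representation of the kind employed for the dilute gas in Ref.~\cite{hss}.

Let $a_t=e^{-th}a$ and $b_t=e^{-th}b$. By the anticommutation relations, $\|a_t(x)\|^2=\|b_t(x)\|^2=\int_ke^{-2th_k}$. Insert these norms in
\begin{equation*}
\Phi(x)=\int_0^\infty dt\,(a_t\dot b_t-b_t\dot a_t)
\end{equation*}
and apply the Cauchy-Schwarz inequality. For any vector $\Psi$,
\begin{equation*}
\|\Phi(x)\Psi\|^2\le\Bigl(\int_k\frac1{2h_k}\Bigr)\,2\int_0^\infty dt\,\bigl(\|\dot a_t\Psi\|^2+\|\dot b_t\Psi\|^2\bigr).
\end{equation*}
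Integration over $x$ and $t$ gives \eqref{eq:op}.

To bound the pressure, take $h_k=\varepsilon_k-\sqrt{\varepsilon_k}+\epsilon_0$ with $\epsilon_0\ge1$. Then $h_k\ge(\varepsilon_k+\epsilon_0)/2$, so
\begin{equation*}
\int_k\Bigl[\frac1{h_k}-\frac1{\varepsilon_k+\epsilon_0}\Bigr]\le2\int_k(\varepsilon_k+1)^{-3/2}\le c
\end{equation*}
independently of $\epsilon_0$. On the other hand, as $\ell\to0$,
\begin{equation*}
\int_k\Bigl[\frac1{\varepsilon_k+\eb/2}-\frac1{\varepsilon_k+\epsilon_0}\Bigr]\to\frac1{2\pi}\ln\frac{2\epsilon_0}\eb .
\end{equation*}
For a fixed large $\epsilon_0$ we thus have $U\int_k(2h_k)^{-1}<1$, and \eqref{eq:op} gives
\begin{equation*}
H\ge\sum_k(\sqrt{\varepsilon_k}-\epsilon_0)(a_k^\dag a_k+b_k^\dag b_k).
\end{equation*}
Hence $0\le p\le c$ on a neighbourhood of $\mathcal K$.

The logarithm of the partition function is convex in each of $\beta$, $\mu$ and $U$. Convexity in $\mu$ and $\beta$ bounds $n$ and $\mathcal E$. As $\eb$ varies over the neighbourhood, $U$ changes by at most a bounded factor, and $dU/d\eb=U^2\int_kE_k^{-2}$ is comparable to $U^2$. So $U$ sweeps an interval of length at least $U^2/c$, and convexity gives $\av{\Phi^\dag\Phi}\le c/U^2$, that is, $C\le c$. Thus $p$ is Lipschitz in $\xi$. An additional term of norm $cL^2$ changes $p$ by at most $c$ and leaves these convexity arguments intact.

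Finally, take the expectation of \eqref{eq:op} with $h_k=n_k^{-1/2}$. This gives $\sqrt C/U\le\int_k\sqrt{n_k}$. The left side of \eqref{eq:tan} is therefore
\begin{equation*}
\int_kE_kn_k-2\sqrt C\int_k\sqrt{n_k}+\frac CU\le\int_kE_kn_k-\frac CU ,
\end{equation*}
and the last expression equals $\mathcal E+\eb n/2$.

\subsection{Lee-Yang bounds}

We need a version of the theorem of Ref.~\cite{rmzt} that allows smeared pair fields and retarded probes. We derive it from a determinant and the Lieb-Sokal lemma \cite{liebsokal}, a combination also used in Ref.~\cite{mss}.

Divide imaginary time into $M$ slices of width $\tau_0=\beta/M$. The Grassmann integral for the normal-ordered Hamiltonian has the form
\begin{multline*}
Z_M=\int\exp\Bigl[-\bar a(D+\lambda V)a-\bar b(D+\lambda V)b\\
+bRa+\bar aR\bar b+\sum_iU_i\,\bar a_i\bar b_ib_ia_i\Bigr],
\end{multline*}
where $i$ labels space-time points. The matrix $D$ is real and contains the time difference and $\varepsilon_k-\mu$. The couplings $U_i$ are nonnegative, and $R=\tau_0\eta u^2$.

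For probe (i), $V=-\tau_0v$. For probe (ii) we integrate out $\chi$ and obtain $V=-\tau_0^2w^2D_\nu^{-1}$. Here $D_\nu$ is real, with eigenvalues $e^{i\omega_n\tau_0}-1+\tau_0\nu$ at the fermionic Matsubara frequencies $\omega_n$. Their modulus is at least $\tau_0T$ for large $M$. In both cases $V$ is real and
\begin{equation}
V=\tau_0\,|u|\,V_0\,|u|,\qquad\|V_0\|\le1. \label{eq:V}
\end{equation}
As $M\to\infty$, the polynomials $Z_M(\eta,\lambda)$ converge locally uniformly in complex $\eta$ and $\lambda$.

We claim that, for large $M$,
\begin{equation}
Z_M\ne0\quad\text{if}\quad|\Im\lambda|<\Re\eta. \label{eq:zerofree}
\end{equation}
Add sources $\sum_i(z_ib_ia_i+z_i'\bar a_i\bar b_i)$ with $\Re z_i>0$ and $\Re z_i'>0$. Without interaction the integral is, up to a sign,
\begin{equation*}
\det\begin{pmatrix}R+z&(D+\lambda V)^T\\-(D+\lambda V)&R+z'\end{pmatrix}.
\end{equation*}
The matrix $D$ drops out of the Hermitian part, which is
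\begin{equation*}
\begin{pmatrix}\Re R+\Re z&i\Im\lambda\,V^T\\-i\Im\lambda\,V&\Re R+\Re z'\end{pmatrix}.
\end{equation*}
By \eqref{eq:V} this is positive definite, so the determinant does not vanish. It is affine in each $z_i$ and $z_i'$, and the interaction acts on it as $\prod_i(1+U_i\partial_{z_i}\partial_{z_i'})$.

Each factor preserves the absence of zeros. Fix all other variables and consider the dependence on $z=z_i$ and $z'=z_i'$. If the coefficient of $zz'$ vanishes, the factor does nothing. Otherwise the function is proportional to $(z+q)(z'+q')+q''$. Sending $z\to+\infty$ and using Hurwitz's theorem shows that $\Re q'\ge0$. For $\Re z'>0$, the root in $z$ has nonpositive real part. The factor shifts this root by $-U_i/(z'+q')$, whose real part is also nonpositive, so no zero enters $\Re z>0$.

We now let all sources tend to zero. Since $Z_M$ is not identically zero, Hurwitz's theorem gives \eqref{eq:zerofree}.

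To derive \eqref{eq:LY}, take $(\eta,\lambda)$ in the domain \eqref{eq:zerofree}. The polynomial $t\mapsto Z_M(\eta+t,\lambda+it)$ has all its roots in $\Re t<0$. Its logarithmic derivative at $t=0$ therefore has nonnegative real part:
\begin{equation*}
G=\Re(\partial_\eta+i\partial_\lambda)\ln Z_M\ge0 .
\end{equation*}
For real $\eta>0$, the function $G$ is nonnegative and harmonic in $\lambda$ on the disc of radius $\eta$ about any real point. Harnack's inequality gives $|\nabla G|\le2G/\eta$ at the centre. There $Z_M$ is real, so
\begin{equation*}
G=\partial_\eta\ln Z_M,\qquad\nabla G=(\partial_\lambda\partial_\eta,\,-\partial_\lambda^2)\ln Z_M .
\end{equation*}
The limit $M\to\infty$ yields \eqref{eq:LY}.

We also need a moment bound, in the spirit of Newman's inequalities \cite{newman}. Set $\lambda=0$ and $\eta\ge0$. Every ordered product of operators $\Phi_d(x)$ and $\Phi_d^\dag(y)$ then has a nonnegative expectation. Indeed, expand in $U$ and $\eta$ about the ideal gas. By Wick's theorem each nonzero term is a product of two identical real determinants, one for each spin. This is Lieb's spin reflection positivity \cite{lieb}.

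Let $Y=\int_xj(x)(\Phi_d+\Phi_d^\dag)$ with $j\ge0$. Represent $e^{zY}$ by $M$ further time slices that carry no kinetic term and no interaction. On these slices $R$ is $z$ times a real positive semidefinite matrix, so the argument above applies for $\Re z>0$. Hence $\av{e^{zY}}$ is a locally uniform limit of real polynomials
\begin{equation*}
g(z)=\prod_j(1+t_jz),\qquad\Re t_j\ge0 .
\end{equation*}
For these,
\begin{equation*}
\sum_j|t_j|^2=2\sum_j(\Re t_j)^2-\sum_jt_j^2\le g'(0)^2+g''(0).
\end{equation*}
For $z>0$ we have $\ln|g(z)|\le zg'(0)+\frac12z^2\sum_j|t_j|^2$. In the limit this gives
\begin{equation*}
\av{e^{zY}}\le\exp\bigl(z\av Y+z^2\av{Y^2}\bigr).
\end{equation*}
All moments of $Y$ are nonnegative, so the choice $z=\av{Y^2}^{-1/2}$ yields
\begin{equation}
\av{Y^{2r}}\le e^2(2r)!\,\av{Y^2}^r,\qquad r=1,2,\dots \label{eq:moments}
\end{equation}

\subsection{Response to the pair field}

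Power-law bounds on lattice pair correlations are well known \cite{powerlaw}, but their constants depend on the hopping amplitude, here $1/(2\ell^2)$. We obtain a bound uniform in $\ell$ by iterating Bogoliubov's inequality with the help of \eqref{eq:moments}.

Set $\lambda=0$ and first assume $0\le\eta\le d^2$. Since $\|\Phi_d\|\le d^{-2}$, the pair field has norm at most $2L^2$, and the density is bounded by $c$. Let $r=3^jd$ with $j\ge1$ and
\begin{equation}
r\le\min(d/\sqrt\eta,\,L/10). \label{eq:range}
\end{equation}
Let $Q$ be the average of $\Phi_d$ over a square of side $r$, and put $m_r^2=\av{Q^\dag Q}$. Translation invariance gives $F=2\av Q\le2m_r$.

Diagonalising the real kernel of $Q$, we can write $Q=\sum_it_i\,b(e_i)a(e_i)$ with orthonormal modes $e_i$. The eigenvalues satisfy $0\le t_i\le r^{-2}$ and $\sum_it_i=d^{-2}$. Therefore
\begin{equation*}
\|[Q,Q^\dag]\|\le\sum_it_i^2\le\kappa\equiv(rd)^{-2}.
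\end{equation*}

Divide a square of side $3r$ into nine squares, with averages $Q_1,\dots,Q_9$. Then
\begin{equation}
m_{3r}^2=m_r^2-\frac1{81}\sum_{i<i'}\av{(Q_i-Q_{i'})^\dag(Q_i-Q_{i'})}. \label{eq:variance}
\end{equation}
Let $Q_1$ and $Q_2$ belong to the two ends of a row. Their supports are at least $2r/3$ apart. Write $\Delta=Q_2-Q_1$, $\zeta^2=\av{\Delta^\dag\Delta}$ and $m=m_r$. We show that
\begin{equation}
\zeta^2+2\kappa\ge c_0m^2 \label{eq:gain}
\end{equation}
for a constant $c_0\in(0,1]$ that depends only on $\mathcal K$. We may assume $\kappa\le m^2$ and $\zeta\le m$, since \eqref{eq:gain} is otherwise immediate.

Choose a function $0\le\theta\le1$ that equals $1$ on the support of $Q_2$, vanishes beyond a distance $r/2$ from it, and has gradient at most $c/r$. Define
\begin{equation*}
N_\theta=\int_x\theta\,(a^\dag a+b^\dag b),\qquad J=i(Q_1^\dag Q_2-Q_2^\dag Q_1).
\end{equation*}
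With $H_\eta$ the Hamiltonian including the pair field, Bogoliubov's inequality reads
\begin{equation*}
|\av{[N_\theta,J]}|^2\le\beta\av{J^2}\,\av{[N_\theta,[H_\eta,N_\theta]]}.
\end{equation*}
The interaction commutes with $N_\theta$. In the double commutator, the kinetic term contributes at most $n\sum_{\text{bonds}}(\theta_x-\theta_y)^2\le c$. The pair field contributes at most $c\eta r^2/d^2\le c$, by \eqref{eq:range}. On the left,
\begin{equation*}
|\av{[N_\theta,J]}|=2\av{Q_1^\dag Q_2+Q_2^\dag Q_1}=2(2m^2-\zeta^2)\ge2m^2 .
\end{equation*}
Hence $m^4\le c\av{J^2}$.

To bound $\av{J^2}$, write $\|X\|_*=\av{X^\dag X}^{1/2}$ and take $Y=Q_1+Q_2+\text{h.c.}$ Then $\|Y\|_*\le4(m^2+\kappa)^{1/2}\le6m$. Let $X$ be a product of $l\le3$ factors chosen from $Q_1$, $Q_2$ and their adjoints. Then $\av{X^\dag X}$ is one of the nonnegative terms of $\av{Y^{2l}}$, so \eqref{eq:moments} gives $\|X\|_*\le cm^l$. Now
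\begin{equation*}
J=i\bigl(Q_1^\dag\Delta-Q_1\Delta^\dag-[Q_1,Q_1^\dag]\bigr),
\end{equation*}
and $\|\Delta^\dag\|_*^2\le\zeta^2+2\kappa$. Substituting this form for the second factor in $\av{J^2}$, we get
\begin{align*}
\av{J^2}&\le\|Q_1J\|_*\|\Delta\|_*+\|Q_1^\dag J\|_*\|\Delta^\dag\|_*+\kappa\|J\|_*\\
&\le cm^3(\zeta^2+2\kappa)^{1/2}.
\end{align*}
Together with $m^4\le c\av{J^2}$, this proves \eqref{eq:gain}.

Equations \eqref{eq:variance} and \eqref{eq:gain} give a recursion for $x_j=d^4m_{3^jd}^2$:
\begin{equation*}
x_{j+1}\le(1-c_0/81)\,x_j+9^{-j},\qquad x_1\le1 .
\end{equation*}
Define $\alpha$ by $3^{-4\alpha}=1-c_0/81$. Then $0<\alpha<1/4$ and $m_r\le cd^{-2}(d/r)^{2\alpha}$. Taking the largest $r$ allowed by \eqref{eq:range}, we find
\begin{equation}
F(\eta)\le c\Lambda^3(\eta^\alpha+L^{-2\alpha}). \label{eq:FL}
\end{equation}
If $\eta>d^2$, or if no $r$ is allowed, \eqref{eq:FL} follows from the trivial bound $F\le2d^{-2}$.

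For the integral in \eqref{eq:MW}, use \eqref{eq:FL} on $\eta'\ge L^{-3}$. Below that value use $F(\eta')\le c\Lambda^4L^2\eta'$, which follows from $F(0)=0$ and the norm of the pair field. The finite-size terms are of order $L^{-2\alpha}\ln L$ and $L^{-1}$, and they vanish as $L\to\infty$. This proves \eqref{eq:MW}.

\subsection{Zero-range limit}

At fixed $\ell$ the pressure has a thermodynamic limit, as for any translation-invariant lattice model with summable interactions \cite{br}. The functions $P_\ell$ are bounded and Lipschitz on compact sets, uniformly for small $\ell$. By the Arzel\`a-Ascoli theorem, the averages \eqref{eq:limit} converge locally uniformly along a subsequence.

Dimensional analysis gives
\begin{equation*}
P_\ell(xT,x\mu,x\eb)=x^2P_{\ell\sqrt x}(T,\mu,\eb).
\end{equation*}
Replacing $\ell$ by $\ell\sqrt x$ changes the average \eqref{eq:limit} by $\mathcal O(1/y_0)$. Every limit therefore satisfies \eqref{eq:scaling}. This is the only reason for averaging over $\ln\ell$.

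The estimates in the main text show that $\partial_\mu p$ and $\partial_{\eb}p$ differ from their difference quotients with step $\delta$ by an amount that tends to zero with $\delta$. This holds uniformly in the limits $L\to\infty$ and $\ell\to0$, in which the quotients converge to those of $P$. Hence the derivatives of $P$ exist, are the limits of the lattice quantities, and obey \eqref{eq:thmn} and \eqref{eq:thmC}.

For smooth $w$, the pressure with probe (ii) also has a thermodynamic limit. By \eqref{eq:quotient}, so does $O$. Pass to a further subsequence in $y_0$ along which the averages of $O$ converge for a countable dense set of $\xi$, $w$ and $\nu$. Equation~\eqref{eq:master} extends the convergence to all $\xi$. The limits define the positive measure $A$ in the theorem.

\end{document}
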